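\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BF{{\mathbb F}}
\def\BG{{\mathbb G}}
\def\BZ{{\mathbb Z}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\def\Ext{\operatorname{Ext}}
\def\Image{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\title[Pure quotients and covers]
{Pure quotients, cardinality, and covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holm and J\o rgensen proved that, for a class of modules closed under
pure quotients, being covering, being precovering, and being closed
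under direct sums are the same thing.  We give a short, self-contained
proof.  The theorem of Bican and El Bashir on pure submodules and the
theorem of Enochs on covers, on which the result has rested, are each
replaced by a direct argument.

The same method proves the theorem of Holm and J\o rgensen on perfect
cotorsion pairs, without their assumption on pure submodules.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

\noindent
{\bf Covers. }
Let $\BF$ be a class of modules.  A homomorphism $f : C \rightarrow M$
with $C$ in $\BF$ is an {\em $\BF$-precover} if every homomorphism
from a module in $\BF$ to $M$ factors through $f$.  It is an
{\em $\BF$-cover} if, in addition, every endomorphism $g$ of $C$ with
$fg = f$ is invertible.  The class is {\em precovering}, respectively
{\em covering}, if all modules have precovers, respectively covers.
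Reversing the arrows defines preenvelopes and envelopes.  Precovers
supply the resolutions of relative homological algebra, and covers
supply the minimal ones; see \cite{EJ}.

\noindent
{\bf Purity. }
The main result of Holm and J\o rgensen, \cite[thm.\ 2.5]{HJ}, concerns
a class $\BF$ which is closed under pure quotients.  It says that each
of the properties ``precovering'' and ``covering'' is then equivalent
to closure under direct sums.  Their proof imports two substantial
theorems.

The first is due to Bican and El Bashir \cite[thm.\ 5]{BBE}: If a module
$F$ is large enough compared to $M$, then the kernel of any
$F \rightarrow M$ contains a non-zero pure submodule of $F$.  The proof
encodes the process of purification by recursively defined ``formal
solutions'', and plays these against a transfinite sequence of
partitions of a big set.  Schmeding \cite{Schmeding} has devoted a
paper to explaining it.  The later treatments by Crivei, Prest, and
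Torrecillas \cite{CPT}, Krause \cite{Krause}, and Positselski and
Rosick\'{y} \cite{PR} work in more general categories, but take as input
this theorem or El Bashir's version for Grothendieck categories
\cite[thm.\ 2.1]{ElBashir}.

The second is due to Enochs, see \cite[thm.\ 3.1]{Enochs} and
\cite[thm.\ 5.2.3]{EJ}: A precovering class closed under well ordered
colimits is covering.  The usual proof uses one transfinite construction
to force endomorphisms to be injective and another to show that they
are surjective.  The proof in \cite[thm.\ 2.7]{PR} merges these into one
chain, with a case distinction at each step.

\noindent
{\bf The proof. }
We prove the theorem of Holm and J\o rgensen (Theorem
\ref{thm:covering}) from the description of purity by linear equations.
Call $F \rightarrow M$ {\em reduced} if its kernel $K$ contains no
non-zero pure submodule of $F$.  There are two steps.

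First, a reduced homomorphism has a small source (Proposition
\ref{pro:bound}).  Instead of building a pure submodule of $F$ inside
$K$, we pick any small pure submodule of a suitable quotient $K/B$ and
lift it to $K$.  The lift is automatically pure in $F$.

Secondly, a reduced precover is already a cover (Proposition
\ref{pro:cover}).  We repeat a single endomorphism $g$ along a long
chain.  By counting, the maps to the colimit are eventually split
epimorphisms.  As the precover is reduced, they are isomorphisms, and
hence so is $g$.

The frame around these steps is not new.  Dividing by a maximal pure
submodule of the kernel and summing over a set of representatives is
the method of \cite{BBE}, \cite{ElBashir}, \cite{HJ}, and \cite{Krause}.
Long chains of precovers go back to Enochs, and the stabilization of
kernels along such a chain is used in \cite{PR}.  The first step has a
precursor in \cite[sec.\ 1]{FGSS}, where cellular covers of abelian
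groups are bounded under the assumption that small subgroups of the
kernel lie in small direct summands.  According to \cite{Schmeding}, the
proof of \cite[thm.\ 2.1]{ElBashir} differs from the one in \cite{BBE};
we have not been able to consult it, and cannot exclude an overlap with
the first step.

\noindent
{\bf Cotorsion pairs. }
The last section, which is not needed for the main theorem, applies the
same chain argument to envelopes.  This gives \cite[thm.\ 3.4]{HJ}
without the use of Kaplansky classes (Theorem \ref{thm:cotorsion}).

\noindent
{\bf Notation. }
Modules are left-modules over a fixed ring $R$, classes are closed under
isomorphisms, and direct sums are indexed by sets.  We write $|X|$ for
the cardinality of $X$ and $\fm^+$ for the successor of a cardinal
$\fm$, and we set
\[
  \fr = |R| + \aleph_0.
\]

\section{Purity}
\label{sec:purity}

This section collects the standard facts which we need.  Proofs are
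included so that the whole argument is on view.

A {\em system over} a module $B$ is a family of equations
$\sum_j r_{ij}x_j = b_i$, with finite sums, $r_{ij}$ in $R$, and $b_i$
in $B$.  We abbreviate it to $Ax = b$.  For an infinite regular cardinal
$\lambda$, a submodule $B \subseteq X$ is {\em $\lambda$-pure} if each
system of fewer than $\lambda$ equations over $B$ which is solvable in
$X$ is solvable in $B$.  {\em Pure} means $\aleph_0$-pure; this agrees
with the definition by tensor products, see \cite[thm.\ 6.4]{JL}.  A
{\em pure quotient} is a quotient by a pure submodule, and a {\em pure
monomorphism} is a monomorphism with pure image.

\begin{Lemma}
\label{lem:pure}
\begin{enumerate}

  \item[(i)] Direct summands are pure, and so are unions of chains of
  pure submodules.

  \item[(ii)] Let $L \subseteq L' \subseteq F$.  If $L$ is pure in $F$
  and $L'/L$ is pure in $F/L$, then $L'$ is pure in $F$.

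  \item[(iii)] If the composite of $s : N \rightarrow F$ and
  $\pi : F \rightarrow Y$ is a pure monomorphism, then so is $s$.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i).  A solution can be projected to a summand, and a finite system over
the union of a chain is a system over one of its members.

(ii).  Let a finite system $Ax = b$ over $L'$ be solvable in $F$.
Solving it modulo $L$ gives $y$ in $L'$ with $b - Ay$ in $L$.  The system
$Az = b - Ay$ is solvable in $F$, hence in $L$, and then $y + z$ solves
$Ax = b$ in $L'$.

(iii).  Clearly $s$ is injective.  If a finite system $Ax = s(b)$ is
solvable in $F$, then $Ax = \pi s(b)$ is solvable in $Y$, so $Ax = b$ is
solvable in $N$.  Now apply $s$.
\end{proof}

The next statement is contained in \cite[lem.\ 2.4]{HJ}, where it is
attributed to Angeleri-H\"{u}gel, Mantese, Tonolo, and Trlifaj.

\begin{Lemma}
\label{lem:colimits}
Closure under direct sums and pure quotients implies closure under well
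ordered colimits.
\end{Lemma}

\begin{proof}
The colimit of a well ordered direct system $\{ F_\alpha \}$ is the
quotient of $\bigoplus F_\alpha$ by the union of the kernels of the
split epimorphisms
$\bigoplus_{\alpha \leq \beta} F_\alpha \rightarrow F_\beta$.  These
kernels form a chain of direct summands of $\bigoplus F_\alpha$, so their
union is pure.
\end{proof}

The last lemma is the usual L\"{o}wenheim--Skolem argument; cf.\
\cite[lem.\ 5.3.12]{EJ} and \cite[thm.\ 2.33]{AR}.

\begin{Lemma}
\label{lem:LS}
Let $\lambda$ be an infinite regular cardinal, and let
$\fm \geq \lambda + \fr$ satisfy $\fm^{\fn} = \fm$ for
$0 < \fn < \lambda$.  Then any set of at most $\fm$ elements of a module
$X$ lies in a $\lambda$-pure submodule $B \subseteq X$ with
$|B| \leq \fm$.
\end{Lemma}

\begin{proof}
Let $B_0$ be generated by the given set.  For each system of fewer than
$\lambda$ equations over $B_\alpha$ which is solvable in $X$, choose one
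solution, and let $B_{\alpha+1}$ be generated by $B_\alpha$ and these
solutions.  Take unions at limit ordinals, and set $B = B_\lambda$.  Up
to naming the unknowns there are at most $\fm$ systems at each step, so
$|B| \leq \fm$.  As $\lambda$ is regular, a system of fewer than
$\lambda$ equations over $B$ is a system over some $B_\alpha$ with
$\alpha < \lambda$.  Hence $B$ is $\lambda$-pure.
\end{proof}

\section{Reduced homomorphisms}
\label{sec:reduced}

This section shows that each homomorphism to $M$ factors through a pure
quotient of its source whose size is bounded in terms of $M$ and $R$.

\begin{Definition}
\label{def:reduced}
A homomorphism $f : F \rightarrow M$ is {\em reduced} if $0$ is the only
pure submodule of $F$ contained in $\Ker f$.
\end{Definition}

These are the $\aleph_0$-terminal morphisms of \cite{Krause}.  The
following lemma comes from the proof of \cite[prop.\ 2.3]{HJ}.

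\begin{Lemma}
\label{lem:reduce}
Each $f : F \rightarrow M$ factors as $F \rightarrow F/L \rightarrow M$
with $L$ pure in $F$ and $F/L \rightarrow M$ reduced.
\end{Lemma}

\begin{proof}
By Zorn's lemma and Lemma \ref{lem:pure}(i), some $L$ is maximal among
the pure submodules of $F$ contained in $\Ker f$.  By Lemma
\ref{lem:pure}(ii), the induced map $F/L \rightarrow M$ is reduced.
\end{proof}

The next proposition takes the place of \cite[thm.\ 5]{BBE}.

\begin{Proposition}
\label{pro:bound}
If $f : F \rightarrow M$ is reduced, then $|F| \leq |M|^{\fr}$.
\end{Proposition}

\begin{proof}
If $M = 0$ then $F = 0$.  Otherwise $\fm = |M|^{\fr}$ satisfies
$\fm^{\fr} = \fm \geq \fr^+$.  Set $K = \Ker f$.  One preimage of each
element of $\Image f$ gives generators of a submodule $S$ with
$F = K + S$ and $|S| \leq \fm$.  By Lemma \ref{lem:LS}, there is an
$\fr^+$-pure submodule $B$ of $K$ with $K \cap S \subseteq B$ and
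$|B| \leq \fm$.  It is enough to show $K = B$.

Suppose $K/B \neq 0$.  Lemma \ref{lem:LS}, with the cardinals $\aleph_0$
and $\fr$, gives a pure submodule $N \neq 0$ of $K/B$ with
$|N| \leq \fr$.  Represent each $n$ in $N$ by an element $y_n$ of $K$.
Then
\[
  x_{rn+n'} - r x_n - x_{n'} = y_{rn+n'} - r y_n - y_{n'}
  \qquad (r \in R, \;\; n,n' \in N)
\]
is a system of at most $\fr$ equations over $B$.  It has the solution
$(y_n)$ in $K$, and therefore a solution $(b_n)$ in $B$.  So
$s(n) = y_n - b_n$ defines a homomorphism
$s : N \rightarrow K \subseteq F$.

Since $K \cap S \subseteq B$, the projection $K \rightarrow K/B$ extends
to a homomorphism
\[
  \pi : F = K + S \rightarrow K/B
\]
which is zero on $S$.  The composite $\pi s$ is the pure inclusion of $N$
in $K/B$.  By Lemma \ref{lem:pure}(iii), $s(N)$ is a non-zero pure
submodule of $F$.  It lies in $K$, which contradicts that $f$ is reduced.
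\end{proof}

\begin{Example}
The bound can be attained.  Let $R = \BZ$ and let $F$ be the $p$-adic
completion of a free abelian group.  A pure subgroup $L$ of $F$ contained
in $pF$ satisfies $L = pL$, so $L \subseteq \bigcap p^nF = 0$.  Thus
$F \rightarrow F/pF$ is reduced, and $p$-adic expansion gives
$|F| = |F/pF|^{\aleph_0}$.
\end{Example}

\section{Covers}
\label{sec:covers}

This section shows that reduced precovers are covers, and deduces the
main theorem.  The key is a counting property of long chains of small
modules.

\begin{Lemma}
\label{lem:chain}
Let $\fm$ be an infinite cardinal and let
$\{ X_\alpha \}_{\alpha < \fm^{++}}$ be a direct system of modules with
$|X_\alpha| \leq \fm$.  Write
$t_{\beta\alpha} : X_\alpha \rightarrow X_\beta$ for its maps and
$u_\alpha : X_\alpha \rightarrow X$ for the maps to the colimit.  Then
there is an $\alpha$ such that, for all sufficiently large
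$\beta < \fm^{++}$, the map $u_\beta$ is surjective and
\[
  X_\beta = \Ker u_\beta \oplus \Image t_{\beta\alpha}.
\]
\end{Lemma}

\begin{proof}
As $\fm^{++}$ is regular, each set of at most $\fm^+$ elements of $X$
lies in the image of a single $u_\alpha$, and so has at most $\fm$
elements.  Hence $|X| \leq \fm$, and some $u_\alpha$ is surjective.

Each of the at most $\fm$ elements of $\Ker u_\alpha$ is killed by some
$t_{\beta\alpha}$.  By regularity again,
$\Ker u_\alpha = \Ker t_{\beta\alpha}$ for all sufficiently large
$\beta$.  Since $u_\beta t_{\beta\alpha} = u_\alpha$, such a $u_\beta$
maps $\Image t_{\beta\alpha}$ isomorphically onto $X$.
\end{proof}

The next proposition takes the place of \cite[thm.\ 5.2.3]{EJ}.

\begin{Proposition}
\label{pro:cover}
Let $\BF$ be closed under well ordered colimits, and let
$f : C \rightarrow M$ be an $\BF$-precover whose kernel contains no
non-zero direct summand of $C$.  Then $f$ is an $\BF$-cover.
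\end{Proposition}

\begin{proof}
Let $g : C \rightarrow C$ satisfy $fg = f$, and set
$\fm = |C| + \aleph_0$.  We define a direct system
$\{ X_\alpha \}_{\alpha < \fm^{++}}$ with $X_\alpha = C$ and
$f t_{\beta\alpha} = f$ by recursion.  At a successor, set
$t_{\beta+1,\alpha} = g t_{\beta\alpha}$.  At a limit ordinal $\beta$,
the colimit $D$ of $\{ X_\alpha \}_{\alpha < \beta}$ is in $\BF$, so the
map $D \rightarrow M$ induced by $f$ lifts through $f$ to a map
$D \rightarrow C$.  Let $t_{\beta\alpha}$ be the composite
$X_\alpha \rightarrow D \rightarrow C$.

The map $f$ factors through each $u_\beta : X_\beta \rightarrow X$, so
$\Ker u_\beta \subseteq \Ker f$.  For large $\beta$, Lemma
\ref{lem:chain} says that $u_\beta$ is surjective and that its kernel is
a direct summand of $C$, so $u_\beta$ is an isomorphism.  Since
$u_\beta = u_{\beta+1} g$, so is $g$.
\end{proof}

We can now prove \cite[thm.\ 2.5]{HJ}, along with a bound on the size of
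covers.

\begin{Theorem}
\label{thm:covering}
For a class $\BF$ which is closed under pure quotients, these three
properties are equivalent.
\begin{enumerate}

  \item[(i)] Direct sums of modules in $\BF$ are in $\BF$.

  \item[(ii)] Every module has an $\BF$-precover.

  \item[(iii)] Every module has an $\BF$-cover.

\end{enumerate}
When they hold, each $M$ has an $\BF$-cover $C \rightarrow M$ with
$|C| \leq |M|^{\fr}$.
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (iii).  Fix $M$.  By Proposition \ref{pro:bound}, the
reduced homomorphisms to $M$ with source in $\BF$ are represented, up to
isomorphism over $M$, by a set $\{ F_i \rightarrow M \}$.  By Lemma
\ref{lem:reduce}, each homomorphism from a module in $\BF$ to $M$ factors
through one of them, so $\bigoplus F_i \rightarrow M$ is a precover.  By
Lemma \ref{lem:reduce} again, it factors through a reduced
$f : C \rightarrow M$ with $C$ in $\BF$, and then $f$ is also a precover.

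Direct summands are pure, so $f$ is a cover by Lemma \ref{lem:colimits}
and Proposition \ref{pro:cover}.  The bound on $|C|$ is Proposition
\ref{pro:bound}.

(iii) $\Rightarrow$ (ii).  A cover is a precover.

(ii) $\Rightarrow$ (i).  This is as in \cite[prop.\ 1.2]{HJ}.  Given
modules $F_i$ in $\BF$, take a precover $F \rightarrow \bigoplus F_i$.
The inclusions of the $F_i$ lift to $F$, and the lifts combine to a
section.  So $\bigoplus F_i$ is a pure quotient of $F$ and lies in $\BF$.
\end{proof}

\begin{Remark}
\label{rmk:Enochs}
Proposition \ref{pro:cover} also gives Enochs' theorem in general.  Let
$\BF$ be closed under well ordered colimits.  It is closed under direct
summands, because the image of an idempotent $e$ is the colimit of the
sequence $e,e,\ldots$.  Given a precover $f : F \rightarrow M$, use
Zorn's lemma to choose $L \subseteq \Ker f$ maximal with $F/L$ in $\BF$.
Then $F/L \rightarrow M$ satisfies the hypothesis of the proposition and
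is a cover.
\end{Remark}

\section{Cotorsion pairs}
\label{sec:cotorsion}

This section uses Lemma \ref{lem:chain} once more, to obtain envelopes.

\begin{Definition}
Write $\BF^{\perp}$ for the class of modules $G$ with $\Ext^1(F,G) = 0$
for all $F$ in $\BF$, and define ${}^{\perp}\BG$ symmetrically.  A pair
$(\BF,\BG)$ with $\BG = \BF^{\perp}$ and $\BF = {}^{\perp}\BG$ is a
{\em cotorsion pair}.  It is {\em perfect} if all modules have
$\BF$-covers and $\BG$-envelopes.
\end{Definition}

The following lemma is well known.  It combines Wakamatsu's lemma, see
\cite[lem.\ 2.1.1]{Xu}, with an argument of Salce \cite{Salce}.

\begin{Lemma}
\label{lem:WS}
Let $\BF$ be a covering class which contains $R$ and is closed under
extensions.  Then $(\BF,\BF^{\perp})$ is a cotorsion pair, and each
module $N$ embeds in a module $G$ in $\BF^{\perp}$ with $G/N$ in $\BF$.
\end{Lemma}

\begin{proof}
Let $f : C \rightarrow M$ be a cover with kernel $K$.  It is surjective
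since $R$ is in $\BF$.  To see that $K$ is in $\BF^{\perp}$, let
$K \subseteq Y$ with $Y/K$ in $\BF$, and form the pushout $P$ of $C$ and
$Y$ over $K$.  Then $P/C \cong Y/K$, so $P$ is in $\BF$.  The map
$P \rightarrow M$ which is $f$ on $C$ and zero on $Y$ lifts to
$h : P \rightarrow C$.  As $f$ is a cover, $h|_C$ is invertible, and
after composing with its inverse we may assume that $h|_C$ is the
identity.  Then $h$ restricts to a retraction $Y \rightarrow K$, as
required.

If $M$ is in ${}^{\perp}(\BF^{\perp})$, it follows that $f$ has a section
$\sigma$.  Then $\sigma f$ is invertible, so $M \cong C$ is in $\BF$.
Hence $(\BF,\BF^{\perp})$ is a cotorsion pair.

Given $N$, embed it in an injective module $E$, take $M = E/N$, and let
$G$ be the pullback of $E$ and $C$ over $M$.  Then $G/N \cong C$, and the
exact sequence $0 \rightarrow K \rightarrow G \rightarrow E \rightarrow 0$
puts $G$ in $\BF^{\perp}$.
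\end{proof}

The next theorem is \cite[thm.\ 3.4]{HJ}, except that closure under pure
submodules is not assumed.  The idea of obtaining an envelope from a
minimal extension of $N$ to which all others map is due to Enochs and Xu;
see \cite[sec.\ 2.2]{Xu}.

\begin{Theorem}
\label{thm:cotorsion}
Let $\BF$ be closed under extensions, direct sums, and pure quotients,
and let $R$ be in $\BF$.  Then $(\BF,\BF^{\perp})$ is a perfect cotorsion
pair.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:covering} and Lemma \ref{lem:WS}, it remains to find
an $\BF^{\perp}$-envelope of a module $N$.  Call a module $X \supseteq N$
{\em admissible} if $X/N$ is in $\BF$, and call a homomorphism between
such modules an {\em $N$-map} if it is the identity on $N$.  Take $G$ from
Lemma \ref{lem:WS}.  Each admissible $X$ has an $N$-map to $G$, because
$\Ext^1(X/N,G) = 0$.

By Zorn's lemma, choose $L \subseteq G$ maximal such that $L \cap N = 0$
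and $(L+N)/N$ is pure in $G/N$.  Then $H = G/L$ is admissible, and each
admissible module has an $N$-map to $H$.  Moreover,
\begin{equation}
\tag{$*$}
  H = U \oplus V \;\; \mbox{and} \;\; N \subseteq V
  \;\; \mbox{imply} \;\; U = 0.
\end{equation}
Indeed, write $U = L'/L$.  Then $L' \cap N = 0$, and $(L'+N)/(L+N)$ is a
direct summand of $G/(L+N)$.  So $(L'+N)/N$ is pure in $G/N$ by Lemma
\ref{lem:pure}(ii), and $L' = L$.

Let $g : H \rightarrow H$ be an $N$-map and set $\fm = |H| + \aleph_0$.
As in the proof of Proposition \ref{pro:cover}, build a direct system of
length $\fm^{++}$ of copies of $H$ and $N$-maps, using $g$ at each
successor.  The limit steps are possible because the colimit so far is
admissible, by exactness of direct limits and Lemma \ref{lem:colimits}.
Each $\Image t_{\beta\alpha}$ contains $N$, so Lemma \ref{lem:chain} and
$(*)$ show that $u_\beta$ is an isomorphism for large $\beta$.  Hence $g$
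is invertible.

In particular, a composite of $N$-maps $H \rightarrow G \rightarrow H$ is
invertible, so $H$ is a direct summand of $G$ and lies in $\BF^{\perp}$.
As $H/N$ is in $\BF$, each homomorphism from $N$ to a module in
$\BF^{\perp}$ extends to $H$.  Thus $N \rightarrow H$ is an
$\BF^{\perp}$-envelope.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
J.\ Ad\'{a}mek and J.\ Rosick\'{y}, ``Locally presentable and accessible
categories'', London Math.\ Soc.\ Lecture Note Ser., Vol.\ 189, Cambridge
University Press, Cambridge, 1994.

\bibitem{BBE}
L.\ Bican, R.\ El Bashir, and E.\ Enochs, {\it All modules have flat
covers}, Bull.\ London Math.\ Soc.\ {\bf 33} (2001), 385--390.

\bibitem{CPT}
S.\ Crivei, M.\ Prest, and B.\ Torrecillas, {\it Covers in finitely
accessible categories}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 138} (2010),
1213--1221.

\bibitem{ElBashir}
R.\ El Bashir, {\it Covers and directed colimits}, Algebr.\ Represent.\
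Theory {\bf 9} (2006), 423--430.

\bibitem{Enochs}
E.\ E.\ Enochs, {\it Injective and flat covers, envelopes and
resolvents}, Israel J.\ Math.\ {\bf 39} (1981), 189--209.

\bibitem{EJ}
E.\ E.\ Enochs and O.\ M.\ G.\ Jenda, ``Relative homological algebra'',
de Gruyter Exp.\ Math., Vol.\ 30, de Gruyter, Berlin, 2000.

\bibitem{FGSS}
E.\ D.\ Farjoun, R.\ G\"{o}bel, Y.\ Segev, and S.\ Shelah, {\it On
kernels of cellular covers}, arXiv:math/0702294.

\bibitem{HJ}
H.\ Holm and P.\ J\o rgensen, {\it Covers, preenvelopes, and purity},
arXiv:math/0611603 (the numbering used here).  Published as {\it Covers,
precovers, and purity}, Illinois J.\ Math.\ {\bf 52} (2008), 691--703.

\bibitem{JL}
C.\ U.\ Jensen and H.\ Lenzing, ``Model theoretic algebra'', Gordon and
Breach, New York, 1989.

\bibitem{Krause}
H.\ Krause, {\it Approximations and adjoints in homotopy categories},
Math.\ Ann.\ {\bf 353} (2012), 765--781.

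\bibitem{PR}
L.\ Positselski and J.\ Rosick\'{y}, {\it Covers, envelopes, and
cotorsion theories in locally presentable abelian categories and
contramodule categories}, J.\ Algebra {\bf 483} (2017), 83--128.

\bibitem{Salce}
L.\ Salce, {\it Cotorsion theories for abelian groups}, Symposia Math.\
{\bf 23} (1979), 11--32.

\bibitem{Schmeding}
A.\ Schmeding, {\it A construction of relatively pure submodules},
arXiv:1111.6797.

\bibitem{Xu}
J.\ Xu, ``Flat covers of modules'', Lecture Notes in Math., Vol.\ 1634,
Springer, Berlin, 1996.

\end{thebibliography}

\end{document}
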